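# Singular part of Ahlfors currents: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Duval's theorem that a curve charged by an Ahlfors current is rational or elliptic. It rests on Stokes' formula in the hyperbolic plane and on a cut-off function.

*Keywords: Kobayashi hyperbolicity, entire curves, currents. AMS class.: 32Q45, 32U40.*

## 0. Introduction

Let $X$ be a compact complex manifold, for instance a projective one, with a hermitian metric of area form $\omega$. An entire curve in $X$ contains discs whose boundary is short compared with their area. Normalized by area, these discs accumulate on closed positive currents, which are a basic tool in McQuillan's work on the Green–Griffiths conjecture [10]. Păun asked which compact curves can carry part of the mass of such a current. Duval answered in [5], in the following setting.

Holomorphic discs are taken smooth up to the boundary. Lengths and areas are counted with multiplicity.

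**Definition.** Let $f_n:\Delta_n\to X$ be holomorphic, where $\Delta_n$ is a finite disjoint union of closed discs. Let $a_n$ be the area of $f_n(\Delta_n)$ and $l_n$ the length of $f_n(\partial\Delta_n)$. If $l_n=o(a_n)$ and the limit
$$\langle T,\beta\rangle=\lim_n\frac1{a_n}\int_{\Delta_n}f_n^*\beta$$
exists for every smooth 2-form $\beta$, then $T$ is an *Ahlfors current*.

Such a current is positive of bidimension $(1,1)$, satisfies $\langle T,\omega\rangle=1$, and is closed by Stokes' formula. By Siu's decomposition (see [3]), its restriction to an irreducible compact curve $C$ has the form $\mathbf 1_CT=\nu[C]$ with $\nu\ge0$. It *charges* $C$ when $\nu>0$.

**Theorem (Duval).** *An irreducible compact curve $C\subset X$ charged by an Ahlfors current is rational or elliptic: its normalization has genus $0$ or $1$.*

The original proof [5] is for projective $X$. It reduces to the plane by central projections, lifts a figure eight from $C$ to the discs using Ahlfors' theory of covering surfaces and geometric currents, and concludes by Gromov compactness. A local analogue is proved in [7], where the lifting comes from laminarity. The theorem also follows, for any compact $X$, from Duval's refinement of Brody's lemma [6] (see also [8], [12]). That result is stronger, and we do not recover it. Its proof uses Besicovitch's covering lemma, a combinatorial study of nested discs, and Gromov compactness up to the boundary.

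The argument below lifts no path from $C$ to the discs and takes no limit of holomorphic maps. Suppose that the normalization $S$ of $C$ is hyperbolic. We map a neighbourhood of $C$ smoothly to $S$, and keep only the part of $\Delta_n$ lying close to $C$. Since $C$ is pluripolar, the cut creates little boundary. What remains may have many holes, but it is planar, and planar domains mapped to $S$ satisfy a linear isoperimetric inequality. So it covers little area in $S$, whereas it should cover $S$ about $\nu a_n$ times.

The ingredients are classical. The use of a bounded primitive on the universal cover comes from Gromov [9]; see [2] for its use with Ahlfors currents. Estimate (1) below is the boundedness of the area cocycle, familiar from the Milnor–Wood inequality [11], [14] and from [1]. Cut-off functions like ours serve to extend currents across pluripolar sets [13]. Trimming the discs by the coarea formula already occurs in [5], around the centre of a projection. Isoperimetric inequalities in genus zero are also studied, in connection with Brody hyperbolicity, in the recent preprint [15], which we do not use.

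## 1. Preliminaries

We put $d^c=i(\bar\partial-\partial)$. For a real function $\phi$ of $z=x+iy$ this gives $d^c\phi=\phi_x\,dy-\phi_y\,dx$ and $d\phi\wedge d^c\phi=|\nabla\phi|^2\,dx\wedge dy$.

### a) Planar domains in a hyperbolic surface

Let $S=\mathbf H/\Gamma$ be a compact Riemann surface of genus at least 2, where $\mathbf H$ is the upper half-plane. Give $S$ its hyperbolic metric, with area form $\sigma$. Let $\delta>0$ be the minimal length of a non-contractible loop in $S$.

A *planar domain* will be a compact surface $\Sigma\subset\mathbf C$ with piecewise smooth boundary, not necessarily connected.

**Isoperimetric inequality.** *Let $\Sigma$ be a planar domain, $g:\Sigma\to S$ a smooth map, and $L$ the length of $g(\partial\Sigma)$. Then*
$$\Big|\int_\Sigma g^*\sigma\Big|\le\Big(1+\frac{2\pi}{\delta}\Big)L .$$

*Proof.* On $\mathbf H$, the form $\theta=dx/y=-d^c\log y$ has hyperbolic norm 1, and $d\theta$ is the area form. An element $h$ of $\Gamma$ satisfies $\operatorname{Im}h(z)=y/|pz+q|^2$ for some real $p,q$. Hence
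$$h^*\theta-\theta=2\,d^c\log|pz+q|=2\,d\arg(pz+q).$$
As $pz+q$ stays in a half-plane bounded by a line through $0$, we get
$$\Big|\int_\tau (h^*\theta-\theta)\Big|\le2\pi\qquad\text{for every path }\tau\text{ in }\mathbf H.\tag{1}$$

We may assume $\Sigma$ connected. Join each inner boundary curve $\gamma_i$ to the outer one by an arc $\tau_i$ in $\Sigma$, these arcs being disjoint. Slitting $\Sigma$ along them gives a topological disc, on which $g$ lifts to a map $G$ with values in $\mathbf H$. On the two sides $\tau_i^\pm$ of a slit, $G$ lifts the same path. So $G|_{\tau_i^+}=h_i\circ G|_{\tau_i^-}$ for some $h_i\in\Gamma$. The boundary of the disc runs along these two sides in opposite directions, and Stokes' formula reads
$$\int_\Sigma g^*\sigma=\int_{\partial\Sigma}G^*\theta+\sum_i\int_{G(\tau_i^-)}(h_i^*\theta-\theta).$$

The first term on the right is at most $L$ in absolute value. The term of index $i$ vanishes if $h_i$ is the identity. Otherwise, since $\Gamma$ acts freely, the lift $G(\gamma_i)$ does not close up. The loop $g(\gamma_i)$ is then non-contractible and has length at least $\delta$. So the sum has at most $L/\delta$ non-zero terms, each bounded by $2\pi$ according to (1). $\square$

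### b) Cut-off functions

Let $C\neq X$ be a compact curve. There is a continuous function $u:X\to[-\infty,0]$, with $C=\{u=-\infty\}$, which is smooth outside $C$ and satisfies there
$$dd^cu\ge-A\omega$$
for some constant $A>0$.

If $X\subset P^N(\mathbf C)$, define $C$ by homogeneous polynomials $P_j$ of a common degree $m$, and take $u=\log\big(\sum|P_j(z)|^2/\|z\|^{2m}\big)$ minus a constant. For a general compact $X$, the existence of $u$ is [4, Lemma 2.1].

**Cut-off.** *Let $T$ be an Ahlfors current and $W$ a neighbourhood of a compact curve $C$. There are smooth functions $\chi_k:X\to[0,1]$, supported in $W$ for large $k$, such that $\chi_k\to\mathbf 1_C$ pointwise and*
$$\langle T,d\chi_k\wedge d^c\chi_k\rangle\to0 .$$

*Proof.* If $C=X$, take $\chi_k=1$. Otherwise fix a smooth $\psi:\mathbf R\to[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,+\infty)$. Put $\chi_k=\psi(u/k)$. This function is smooth, equals $1$ near $C$, and is supported in $\{u\le-k\}$. These compact sets decrease to $C$, so only the last assertion needs proof.

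Let $\varphi$ be the function vanishing on $(-\infty,-2]$ with $\varphi''=(\psi')^2$. Then $0\le\varphi'\le B$, where $B=\int(\psi')^2$. The function $v_k=\varphi(u/k)$ vanishes near $C$, hence is smooth on $X$, and
$$dd^cv_k=d\chi_k\wedge d^c\chi_k+\frac1k\,\varphi'(u/k)\,dd^cu\ \ge\ d\chi_k\wedge d^c\chi_k-\frac{AB}{k}\,\omega .$$
As $T$ is closed, $\langle T,dd^cv_k\rangle=0$. As it is positive of mass 1, we obtain
$$0\le\langle T,d\chi_k\wedge d^c\chi_k\rangle\le AB/k.\qquad\square$$

## 2. Proof of the theorem

Let $T$ be an Ahlfors current, given by maps $f_n:\Delta_n\to X$, and write $\mathbf 1_CT=\nu[C]$. Let $j:S\to C$ be the normalization. We assume that $S$ has genus at least 2 and prove that $\nu=0$.

### a) Mapping a neighbourhood of $C$ to $S$

**Lemma.** *There are a neighbourhood $W$ of $C$ and a smooth map $\rho:W\to S$, with bounded differential, such that $\int_C\rho^*\sigma=\operatorname{area}(S)$.*

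For smooth $C$, a tubular retraction will do. In general we collapse the singular points, which is allowed because $\rho$ need not be holomorphic.

*Proof.* Choose a smoothly embedded closed disc $D\subset S$ whose interior contains the finite set $j^{-1}(\operatorname{Sing}C)$. Contracting $D$ radially inside a slightly larger disc gives a smooth map $\kappa:S\to S$, homotopic to the identity and constant on $D$.

This map factors as $\kappa=\rho_0\circ j$, where $\rho_0:C\to S$ is smooth on the regular part of $C$ and constant near its singular points. So near each point of $C$, the map $\rho_0$ extends smoothly to an open set of $X$. Embed $S$ in $\mathbf R^3$, glue these extensions by a partition of unity, and compose with the retraction of a tubular neighbourhood of $S$ onto $S$. This extends $\rho_0$ to a smooth map $\rho:W\to S$ on a neighbourhood $W$ of $C$. Its differential is bounded after shrinking $W$. Finally,
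$$\int_C\rho^*\sigma=\int_S\kappa^*\sigma=\int_S\sigma.\qquad\square$$

Put $\alpha=\rho^*\sigma$. Applying 1.a) to $g=\rho\circ f$ gives a constant $K$ such that
$$\Big|\int_\Sigma f^*\alpha\Big|\le K\operatorname{length}\big(f(\partial\Sigma)\big)\tag{2}$$
for every planar domain $\Sigma$ and every smooth map $f:\Sigma\to W$.

### b) Slicing the discs

**Lemma.** *Every smooth function $\chi:X\to[0,1]$ supported in $W$ satisfies*
$$|\langle T,\chi\alpha\rangle|\le K\,\langle T,d\chi\wedge d^c\chi\rangle^{1/2}.$$

*Proof.* Fix $n$ and place the discs of $\Delta_n$ disjointly in $\mathbf C$. Put $\phi=\chi\circ f_n$. Since $f_n$ is holomorphic, it pulls back the metric of $X$ to a conformal pseudometric $\lambda|dz|$, and
$$f_n^*\omega=\lambda^2\,dx\wedge dy,\qquad f_n^*(d\chi\wedge d^c\chi)=|\nabla\phi|^2\,dx\wedge dy .$$

By Sard's theorem, almost every $t\in(0,1)$ is a regular value of both $\phi$ and $\phi|_{\partial\Delta_n}$. For such $t$, the set $\Sigma_t=\{\phi\ge t\}$ is a planar domain mapped into $W$ by $f_n$. Its boundary lies in $\partial\Delta_n\cup\{\phi=t\}$. So (2) gives
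$$\Big|\int_{\Sigma_t}f_n^*\alpha\Big|\le K\Big(l_n+\int_{\{\phi=t\}}\lambda\,|dz|\Big).$$

Integrate over $t\in(0,1)$, using Fubini's theorem on the left and the coarea formula on the right. Then apply the Cauchy–Schwarz inequality:
$$\begin{aligned}\Big|\int_{\Delta_n}f_n^*(\chi\alpha)\Big|&\le K\,l_n+K\int_{\Delta_n}\lambda\,|\nabla\phi|\,dx\,dy\\ &\le K\,l_n+K\,a_n^{1/2}\Big(\int_{\Delta_n}f_n^*(d\chi\wedge d^c\chi)\Big)^{1/2}.\end{aligned}$$
Divide by $a_n$ and let $n\to\infty$. Since $l_n=o(a_n)$, the lemma follows. $\square$

### c) End of the argument

Apply this lemma to the functions $\chi_k$ of 1.b). The right-hand side tends to $0$. The current $T$ has measure coefficients and $\chi_k\to\mathbf 1_C$ boundedly, so dominated convergence gives
$$0=\lim_k\,\langle T,\chi_k\alpha\rangle=\langle\mathbf 1_CT,\alpha\rangle=\nu\int_C\alpha=\nu\operatorname{area}(S).$$
Hence $\nu=0$, and $T$ does not charge $C$. $\square$

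## References

[1] J. Barge and É. Ghys, *Surfaces et cohomologie bornée*, Invent. Math. 92 (1988), 509–526.

[2] S. Cattalani, *Ahlfors currents and symplectic non-hyperbolicity*, arXiv:2504.10790.

[3] J.-P. Demailly, *Monge–Ampère operators, Lelong numbers and intersection theory*, in Complex analysis and geometry, Plenum, New York, 1993, 115–193.

[4] J.-P. Demailly and M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004), 1247–1274.

[5] J. Duval, *Singularités des courants d'Ahlfors*, Ann. Sci. ENS 39 (2006), 527–533.

[6] J. Duval, *Sur le lemme de Brody*, Invent. Math. 173 (2008), 305–314.

[7] J. Duval, *Singularities of local Ahlfors currents*, Internat. J. Math. 28 (2017), 1750062.

[8] J. Duval, *Around Brody lemma*, arXiv:1703.01850.

[9] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991), 263–292.

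[10] M. McQuillan, *Diophantine approximations and foliations*, Publ. Math. IHES 87 (1998), 121–174.

[11] J. Milnor, *On the existence of a connection with curvature zero*, Comment. Math. Helv. 32 (1958), 215–223.

[12] M. Păun, *Courants d'Ahlfors et localisation des courbes entières (d'après Julien Duval)*, Séminaire Bourbaki, exp. 991, Astérisque 326 (2009), 281–297.

[13] N. Sibony, *Quelques problèmes de prolongement de courants en analyse complexe*, Duke Math. J. 52 (1985), 157–197.

[14] J. W. Wood, *Bundles with totally disconnected structure group*, Comment. Math. Helv. 46 (1971), 257–273.

[15] *Brody hyperbolicity and genus-zero isoperimetric inequalities*, preprint, arXiv:2612.15120.
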